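# Simultaneous Inference for High-dimensional Linear Models under Optimal Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract** We determine how much sparsity the multiplier bootstrap needs for simultaneous inference on a group $G$ of regression coefficients. Let $s$ be the sparsity and $\ell=\log(e|G|)$. For sub-Gaussian designs, we construct a de-sparsifying Lasso estimator, computable in polynomial time, for which the bootstrap is asymptotically exact whenever
$$s\log p=o\big(\min\{\sqrt{n\ell},\,n/\ell\}\big).$$
The precision matrix is unknown and may be dense. For inference on all coefficients, the condition $s^2\log^3p=o(n)$ of Zhang and Cheng (2017) becomes $s^2\log p=o(n)$ throughout their range of dimensions. This is weaker than the condition needed for a single coefficient. The range of dimensions also grows, from $\log p\ll n^{1/7}$ to $\log p\ll n^{1/2}$. When $s\le p^b$ with $b<1/2$, no method attains the same order of interval length beyond the first threshold, and no method recovers the oracle critical value beyond the second.

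## 1 Introduction

The de-sparsifying Lasso (Zhang and Zhang 2014, van de Geer et al. 2014, Javanmard and Montanari 2014) is a standard tool for inference in the linear model
$$Y=\mathbf X\beta^0+\epsilon,$$
where $\mathbf X$ is $n\times p$ and $\beta^0$ has at most $s\ge1$ nonzero entries. For one coefficient it requires $s\log p=o(\sqrt n)$. Cai and Guo (2017) showed that this threshold is intrinsic when the design covariance is unknown.

For a group $G\subseteq\{1,\ldots,p\}$, Zhang and Cheng (2017, Theorems 2.2 and 2.3) proved that a Gaussian multiplier bootstrap calibrates the maximum of the de-sparsified statistics. For sub-Gaussian designs they assume
$$s^2\log^3p=o(n),\qquad s_\Theta^2\log^3(pn)\log^2n=o(n),\qquad \log^7(pn)\lesssim n^{1-c},\tag{1}$$
where $s_\Theta$ is the largest number of nonzero entries in a row of the precision matrix. Put $m=|G|$ and $\ell=\log(em)$. Dezeure et al. (2017) obtained validity under $s\log p=o(\sqrt{n/\ell})$ and $\ell^7=o(n)$, for bounded designs and bounded nodewise residuals. The sharp Gaussian approximations of Aronow and Lopatto (2026) and Chernozhukov et al. (2026) reach $\ell^3=o(n)$ for bounded summands. They do not affect the sparsity condition, which comes from requiring the bias of every standardized coordinate to be $o(\ell^{-1/2})$. Larger $s$ is possible for Gaussian designs with a known or sparse precision matrix (Javanmard and Montanari 2018, Bellec and Zhang 2022).

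In this paper we show that, with no structure on the precision matrix, the factor $\sqrt\ell$ belongs on the other side of the sparsity condition. Theorem 2.1 proves asymptotic exactness under the single rate condition
$$s\log p=o\big(\min\{\sqrt{n\ell},\,n/\ell\}\big).\tag{2}$$
The minimum equals $\sqrt{n\ell}$ when $\ell\le n^{1/3}$. Under (2), individual standardized biases may diverge. Adding a worst-case bias bound would give conservative intervals, but we show that no such addition is needed. We choose the score vectors jointly, so that few coordinates can be appreciably biased at once, and prove that those coordinates are unlikely to attain the maximum. Theorem 2.2 weakens (1) for the unmodified procedure of Zhang and Cheng. Section 2.3 shows that (2) is sharp.

Several ingredients come from earlier work. Choosing scores by constrained optimization is due to Zhang and Zhang (2014) and Javanmard and Montanari (2014), and joint scores for a group appear in Mitra and Zhang (2016). Comparison with a noiseless Lasso follows Meinshausen and Yu (2009) and van de Geer (2018). One constraint uses the sum-of-squares relaxation of Barak et al. (2012), which we transfer from Gaussian to sub-Gaussian data by the idea of Diakonikolas et al. (2025). Counting exceedances is the method of Cai et al. (2014), and our skewness adjustment is the classical Cornish–Fisher term. The minimax bounds use the mixture construction of Ren et al. (2015) and Cai and Guo (2017).

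We use the following notation. For $x\in\mathbb R^G$, let $\|x\|_{(r)}=(m^{-1}\sum_j|x_j|^r)^{1/r}$. For a matrix, $\|\cdot\|_\infty$ is the largest absolute entry and $\preceq$ is the semidefinite order. The entrywise product is $\circ$, and $\bar\Phi$ is the standard normal tail function. Even integers are understood to be positive. Constants in $\lesssim$ and $\asymp$ do not depend on $n$. Limits are taken along arbitrary sequences of models and groups with $n,p\to\infty$, so the results are uniform over the models considered.

## 2 Main Theory

### 2.1 De-sparsifying Lasso estimator

Denote the columns of $\mathbf X$ by $X_j$ and its rows by $x_i$, and let $\widehat\Sigma=\mathbf X^T\mathbf X/n$. Fix a constant $K\ge4$.

**Assumption 2.1.** *The $x_i$ are i.i.d. with mean zero and covariance $\Sigma\succeq I/K$, and $\mathbb E\exp(v^Tx_i)\le\exp(K\|v\|_2^2/2)$ for all $v$.*

**Assumption 2.2.** *The $\epsilon_i$ are i.i.d. and independent of $\mathbf X$, with mean zero, variance $\sigma^2\ge1/K$ and $\mathbb E\exp(|\epsilon_i|/K)\le2$.*

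Let $\mathcal P(s)$ be the class of such models with $\|\beta^0\|_0\le s$. Write $\Theta=\Sigma^{-1}=(\theta_{jk})$, and let $\Theta_G$ consist of the columns $\Theta_j$, $j\in G$. The Lasso $\widehat\beta$ minimizes $\|Y-\mathbf X\beta\|_2^2/n+2\lambda\|\beta\|_1$. Here $\lambda=A_0\sqrt{\log(p)/n}$, with $A_0$ a sufficiently large constant depending on $K$. Put $h=\widehat\beta-\beta^0$ and $\widehat\epsilon=Y-\mathbf X\widehat\beta$.

Given a score matrix $Z=(Z_j)_{j\in G}\in\mathbb R^{n\times m}$, define $\breve\beta_j=\widehat\beta_j+Z_j^T\widehat\epsilon/\sqrt n$. With $I_G$ denoting the rows of $I_p$ indexed by $G$,
$$\sqrt n(\breve\beta_G-\beta^0_G)=Z^T\epsilon-Bh,\qquad B=Z^T\mathbf X-\sqrt n\,I_G.\tag{3}$$

For even $r$, let $\mathcal L_r$ be the set of linear functionals $L$ on homogeneous polynomials of degree $r$ in $w\in\mathbb R^n$ such that $L(\|w\|_2^r)=1$ and $L(q^2)\ge0$ for every homogeneous $q$ of degree $r/2$. Set
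$$N_r(Z)=\max_{L\in\mathcal L_r}\Big\{m^{-1}\sum_{j\in G}L\big((Z_j^Tw)^r\big)\Big\}^{1/r}.$$
Evaluation at a unit vector belongs to $\mathcal L_r$, so $\|Z^Tw\|_{(r)}\le N_r(Z)\|w\|_2$ for all $w$.

For a constant $A$, call $Z$ *admissible* if:

* **(C1)** $\|Z_j\|_4\le An^{-1/4}$ for all $j\in G$.
* **(C2)** $\|B_{\cdot k}\|_{(r)}\le A(\sqrt r+m^{-1/r}\sqrt{\log p})$ for every column $k$ and even $r\le2\ell$.
* **(C3)** $B^TB\preceq A\{m\log(n)(I+\widehat\Sigma)+\sqrt m\log(p)E\}$ for some symmetric $E$ with $\|E\|_\infty\le1$.
* **(C4)** $Z^TZ\preceq A(I+n^{-1/4}F)$ for some symmetric $F$ with $\|F\|_\infty\le1$.
* **(C5)** $N_r(Z)\le A\sqrt{r/n}$ for every even $r$ with $n^r\le m$.

These constraints involve neither $Y$ nor $s$. The last one is void when $m<n^2$.

**Proposition 2.1.** *The admissible set is convex. Suppose Assumption 2.1 holds, $\ell^2+\log p=o(n)$, and $A$ is sufficiently large depending on $K$. Then $Z^*=\mathbf X\Theta_G/\sqrt n$ is admissible with probability tending to one, and*
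$$\|Z^{*T}Z^*-\Theta_{GG}\|_\infty=O_P(\sqrt{\ell/n}).\tag{4}$$

We recommend the admissible $Z$ that minimizes $\max_j\|Z_j\|_2$. By (4), it satisfies $\max_j\|Z_j\|_2^2\le\max_{j\in G}\theta_{jj}+o_P(1)$.

**Remark 2.1.** By Schur complements, (C3) and (C4) are linear matrix inequalities. The value and a subgradient of $N_r$ are obtained from a semidefinite program of order $n^{r/2}\le\sqrt m$. The ellipsoid method therefore solves the program to prescribed accuracy in time polynomial in $n$ and $p$. An approximate solution suffices, since the theory allows $A$ to be doubled.

### 2.2 Simultaneous inference procedures

Define
$$\widehat\sigma^2=\frac{\|\widehat\epsilon\|_2^2}{n},\qquad\widehat\kappa=\frac{\sum_i\widehat\epsilon_i^{\,3}}{n\widehat\sigma^3},\qquad a_j=\frac{Z_j}{\|Z_j\|_2},\qquad\gamma_j=\sum_ia_{ij}^3,$$
and
$$T_j=\frac{\sqrt n(\breve\beta_j-\beta_j^0)}{\widehat\sigma\|Z_j\|_2}-\frac{\widehat\kappa\gamma_j\ell}{3}.\tag{5}$$
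Let $e\sim N(0,I_n)$ be independent of the data. Denote by $c_G(\alpha)$ and $c_G^*(\alpha)$ the conditional $(1-\alpha)$-quantiles of $\max_{j\in G}a_j^Te$ and $\max_{j\in G}|a_j^Te|$. These are the studentized bootstrap critical values of Zhang and Cheng, computed with the scores $Z$.

**Theorem 2.1.** *Suppose Assumptions 2.1–2.2 and (2) hold. Let $Z$ be any function of $\mathbf X$ that is admissible with probability tending to one. Then*
$$\sup_{\alpha\in(0,1)}\Big|P\Big(\max_{j\in G}T_j>c_G(\alpha)\Big)-\alpha\Big|\to0,\qquad\sup_{\alpha\in(0,1)}\Big|P\Big(\max_{j\in G}|T_j|>c^*_G(\alpha)\Big)-\alpha\Big|\to0,\tag{6}$$
*and $\widehat\sigma/\sigma=1+o_P(1/\ell)$. The last term of (5) may be omitted if $\ell^3=o(n)$ or $\mathbb E\epsilon_1^3=0$.*

Inverting the two-sided test gives simultaneous intervals with asymptotic coverage exactly $1-\alpha$. For the recommended $Z$, their half-lengths are at most
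$$(1+o_P(1))\,\sigma\,\bar\Phi^{-1}\Big(\frac{\alpha}{2m}\Big)\max_{j\in G}\sqrt{\theta_{jj}/n}\ \asymp\ \sqrt{\ell/n}.$$
For $G=\{1,\ldots,p\}$, condition (2) reads $s^2\log p+s\log^2p=o(n)$.

We next consider the original scores $Z_j=\mathbf X\widehat\Theta_j/\sqrt n$, where $\widehat\Theta$ is the nodewise Lasso estimator of van de Geer et al. (2014) with penalty $\lambda$.

**Theorem 2.2.** *Suppose Assumptions 2.1–2.2 hold and*
$$(s+s_\Theta\log p)^2\,\ell=o(n).\tag{7}$$
*Take the nodewise scores, and either $w_j\equiv1$ or $w_j=\widehat\sigma\|Z_j\|_2$. Then (6) holds with $T_j$ replaced by $\sqrt n(\breve\beta_j-\beta_j^0)/w_j$ and $a_j^Te$ replaced by $\widehat\sigma Z_j^Te/w_j$. Any other estimator of $\sigma$ with error $o_P(1/\ell)$ may replace $\widehat\sigma$.*

Condition (1) implies (7), so this result contains the sub-Gaussian case of Theorems 2.2 and 2.3 of Zhang and Cheng. We do not claim that the dependence of (7) on $s$ is optimal.

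### 2.3 Optimality

**Theorem 2.3.** *Let $2\le s\le p^b$ for a fixed $b<1/2$, and let $s\log p\le n$. There is $c>0$ with the following properties.*

*(a) If intervals $(C_j)_{j\in G}$ have simultaneous coverage at least $1-\alpha-o(1)$ uniformly over $\mathcal P(s)$, then*
$$\liminf_n\sup_{P\in\mathcal P(s)}P\big(\max_j\operatorname{length}(C_j)\ge cs\log(p)/n\big)\ge1-2\alpha.$$

*(b) Every estimator $\widetilde\sigma$ satisfies*
$$\liminf_n\sup_{P\in\mathcal P(s)}P\big(|\widetilde\sigma/\sigma-1|\ge cs\log(p)/n\big)\ge1/2.$$

For $\alpha<1/2$, part (a) shows that intervals of length $O_P(\sqrt{\ell/n})$ require $s\log p=O(\sqrt{n\ell})$. The proof of Theorem 2.1 shows that, for large groups, a relative change of order $1/\ell$ in the critical value changes the limiting level. By (b), estimating the oracle critical value $\sigma c_G(\alpha)$ with relative error $o_P(1/\ell)$ requires $s\log p=o(n/\ell)$.

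Part (b) does not exclude other calibrations in which errors cancel. The next result shows that the procedure itself can fail beyond $n/\ell$. It also shows that both of our changes to the original procedure are needed.

**Proposition 2.2.** *In each of the following cases there are models in $\mathcal P(s)$ for which the one-sided studentized test rejects the true hypothesis with probability tending to one.*

*(a) $Z=Z^*$, $\ell^2=o(n)$ and $s\log p=o(\sqrt{n\ell})$, but $\ell s\log(p)/n\to\infty$.*

*(b) $Z=Z^*$, (2) holds, $\ell^3/n\to\infty$, and the last term of (5) is omitted.*

*(c) The procedure of Theorem 2.2 is used, (2) holds, $m\le s\le p/2$, and $s\log(p)\sqrt{\ell/n}\to\infty$. Here the models can be chosen with $s_\Theta\le2s$.*

## 3 Conclusion

For sub-Gaussian designs with unknown covariance, the multiplier bootstrap gives exact simultaneous inference up to the thresholds in (2). While $\log|G|\le n^{1/3}$, enlarging the group relaxes the sparsity requirement. We have not treated heteroscedastic errors, nor the bounded designs and generalized linear models also considered by Zhang and Cheng. The convex program is of polynomial size but large, and a fast implementation with data-driven constants would be useful.

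# Supplement

## Technical details

We write "w.h.p." for "with probability tending to one". Let $B^*$ be the matrix in (3) for $Z=Z^*$. Note that $\ell\le2\log p$ and that the eigenvalues of $\Sigma$ lie in $[1/K,K]$. Three known facts are used.

**(F1)** (Talagrand's comparison theorem; see Liaw et al. 2017.) Suppose $\|v^TV\|_{\psi_2}\lesssim\|v\|_2$ for all $v$, and let $N$ be a seminorm with $N\le M\|\cdot\|_2$. With probability at least $1-2e^{-u^2}$, we have $N(V)\lesssim\mathbb EN(g)+uM$, where $g$ is standard Gaussian.

**(F2)** (The matrix deviation inequality of Liaw et al. 2017, applied to the $\ell_1$ ball.) W.h.p., for all $v$,
$$\big|\|\mathbf Xv\|_2/\sqrt n-\|\Sigma^{1/2}v\|_2\big|\lesssim\sqrt{\log(p)/n}\,\|v\|_1.$$

**(F3)** (Bernstein's inequality.) For fixed unit vectors $a,v$, we have $P(|a^TB^*v|>y)\le2\exp\{-c\min(y^2,y\sqrt n)\}$. Hence $\|a^TB^*v\|_{L_q}\lesssim\sqrt q+q/\sqrt n$ for $q\ge2$.

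For a probability vector $\pi$ on $G$, define the Orlicz norm
$$\|x\|_\pi=\inf\Big\{u>0:\sum_j\pi_je^{|x_j|/u}\le2\Big\}.$$
For uniform $\pi$ we write $\|x\|_\psi$, and recall that $\|x\|_\psi\asymp\sup_{r\text{ even}}\|x\|_{(r)}/r$.

We begin with three lemmas. The first bounds the remainder in (3) by a vector that does not depend on the errors.

**Lemma S.1.** *Let $s\log p=o(n)$ and $\Gamma\in\{\widehat\Sigma,\Sigma\}$. Let $\bar h$ be the least-norm minimizer of $v^T\Gamma v+2\lambda\|\beta^0+v\|_1$, and let $J=\{k:|(\Gamma\bar h)_k|>\lambda/2\}$. Then w.h.p. $|J|\lesssim s$ and*
$$\|v\|_1\lesssim s\lambda,\qquad\|v\|_2+\|\mathbf Xv\|_2/\sqrt n\lesssim\sqrt s\lambda\qquad\text{for }v\in\{h,\bar h\}.\tag{S1}$$
*If $\|B\|_\infty\lesssim\sqrt{\log p}$ w.h.p., then $\max_j|(Bh)_j|/D_j=O_P(1)$, where*
$$D_j=|(B\bar h)_j|+\|B_{jJ}\|_2\sqrt{s/n}+s/\sqrt n.\tag{S2}$$

*Proof.* Work on the event in (F2), and let $S$ be the support of $\beta^0$. Comparison with $v=0$ gives
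$$\bar h^T\Gamma\bar h+2\lambda\|\bar h_{S^c}\|_1\le2\lambda\|\bar h_S\|_1.$$
Thus $\|\bar h\|_1\le2\sqrt s\|\bar h\|_2$, and (F2) gives $\bar h^T\Gamma\bar h\gtrsim\|\bar h\|_2^2$. This proves (S1) for $\bar h$.

Take any $k\le n/\log p$ elements of $J$, and let $v$ be the sign vector of $\Gamma\bar h$ restricted to them. By Cauchy–Schwarz and (F2), $k\lambda/2\le v^T\Gamma\bar h\lesssim\sqrt{ks}\,\lambda$. So $k\lesssim s$. Since $s=o(n/\log p)$, it follows that $|J|\lesssim s$.

Put $u=h-\bar h$ and $g=\mathbf X^T\epsilon/n-(\widehat\Sigma-\Gamma)\bar h$. Conditionally on $\epsilon$, the $X_k^T\epsilon$ are sub-Gaussian, so $\|\mathbf X^T\epsilon/n\|_\infty\le\lambda/8$ w.h.p. The second term of $g$ vanishes if $\Gamma=\widehat\Sigma$. If $\Gamma=\Sigma$, then $\bar h$ and $J$ are nonrandom, and Bernstein's inequality bounds its sup norm by $O_P(\lambda\|\bar h\|_2)=o_P(\lambda)$. In both cases $\|g\|_\infty\le\lambda/4$ w.h.p. Since $J$ is independent of $\epsilon$, a second moment bound also gives $\|g_J\|_2^2=O_P(s/n)$.

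The optimality conditions give $\widehat\Sigma u=g-\lambda(\widehat z-\bar z)$. Here $\widehat z$ and $\bar z=-\Gamma\bar h/\lambda$ are subgradients of $\|\cdot\|_1$ at $\widehat\beta$ and $\beta^0+\bar h$. Every product $u_k(\widehat z_k-\bar z_k)$ is nonnegative. For $k\notin J$ we have $|\bar z_k|\le1/2$ and hence $u_k=\widehat\beta_k$, so the product is at least $|u_k|/2$. Therefore
$$u^T\widehat\Sigma u+\tfrac\lambda4\|u_{J^c}\|_1\le\|g_J\|_2\|u_J\|_2.$$
As $\|g_J\|_2\lesssim\sqrt s\lambda$, we get $\|u\|_1\lesssim\sqrt s\|u\|_2$, and then $u^T\widehat\Sigma u\gtrsim\|u\|_2^2$ by (F2). Consequently
$$\|u\|_2\lesssim\|g_J\|_2,\qquad\|u_{J^c}\|_1\lesssim\|g_J\|_2^2/\lambda.$$
This proves (S1) for $h$. The last claim follows from $|(Bu)_j|\le\|B_{jJ}\|_2\|u\|_2+\|B\|_\infty\|u_{J^c}\|_1$. ◇

Let $r_0=2$ if $m<n^2$. Otherwise let $r_0$ be the largest even integer with $n^{r_0}\le m$.

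**Lemma S.2.** *If $\|x\|_\infty\le M$ and $\|x\|_{(r_0)}\le M(m\wedge n)^{-1/10}$, then*
$$\|x\|_\psi\lesssim M/\ell+\max_{r<r_0,\ r\text{ even}}\|x\|_{(r)}/r,$$
*where an empty maximum is zero.*

*Proof.* In both cases $(m\wedge n)^{r_0}\ge\sqrt m$. For $r\ge r_0$,
$$\|x\|_{(r)}^r\le M^{r-r_0}\|x\|_{(r_0)}^{r_0}\le M^rm^{-1/20}.$$
It remains to note that $\sup_{r\ge2}m^{-1/(20r)}/r\lesssim1/\ell$. ◇

The third lemma shows that a perturbation leaves the limit law of the maximum unchanged as soon as it is small in Orlicz norm.

**Lemma S.3.** *Let $m\to\infty$, $\ell^2=o(n)$ and $\eta=1/\log(m\wedge n)$. Let $\xi_1,\ldots,\xi_n$ be i.i.d. with mean $0$, variance $1$, third moment $\kappa$ and bounded sub-exponential norm. For $j\in G$, take nonrandom unit vectors $a_j$ and numbers $d_j$ and $t_j\asymp\sqrt\ell$, with $\sum_j\bar\Phi(t_j)=\mu$ fixed. Put $\pi_j=\bar\Phi(t_j)/\mu$. Call $j,k$ neighbours if $|a_j^Ta_k|>\eta$. Assume:*

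*(i) $\|a_j\|_4\lesssim n^{-1/4}$; $|a_j^Ta_k|\le\rho$ for $j\ne k$ and a constant $\rho<1$; and every index has at most $m^{o(1)}$ neighbours.*

*(ii) $\|(\eta\wedge|a_j^Tw|)_j\|_\pi=o(1/\ell)$ uniformly over $w$ of the form $a_k$ or $\sqrt\ell\,a_k\circ a_l$, with $k,l\in G$.*

*(iii) $\|d\|_\pi=o(\ell^{-1/2})$.*

*Then $V_j=a_j^T\xi-\kappa\gamma_jt_j^2/6$, with $\gamma_j=\sum_ia_{ij}^3$, satisfies*
$$P(V_j\le t_j+d_j\text{ for all }j)\to e^{-\mu},\qquad P(|V_j|\le t_j+d_j\text{ for all }j)\to e^{-2\mu}.$$

*Proof.* We have $m^{-C}\le\pi_j\le m^{-c}$, so (iii) implies $\|d\|_\infty=o(\sqrt\ell)$. Also $\sum_i|a_{ij}|^3\lesssim n^{-1/2}$. Put $y_j=t_j+d_j+\kappa\gamma_jt_j^2/6=t_j+o(\sqrt\ell)$. We show that for each fixed $k$,
$$\sum_{j_1,\ldots,j_k\text{ distinct}}P(a_{j_l}^T\xi>y_{j_l}\text{ for all }l\le k)\to\mu^k.\tag{S3}$$
By the method of factorial moments, the number of exceedances is then asymptotically Poisson with mean $\mu$. Replacing $a_j$ by $-a_j$ replaces $V_j$ by $-V_j$, and the argument below applies to each of the $2^k$ sign patterns. This gives the two-sided statement.

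Let $\Lambda(\vartheta)=\log\mathbb Ee^{\vartheta^T\xi}$. If $\vartheta$ is a combination of at most $k$ of the $a_j$ with coefficients $O(\sqrt\ell)$, then $\|\vartheta\|_4^4\lesssim\ell^2/n\to0$. Taylor's formula gives
$$\Lambda(\vartheta)=\tfrac12\|\vartheta\|_2^2+\tfrac\kappa6\sum_i\vartheta_i^3+o(1)=\tfrac12\|\vartheta\|_2^2+o(\ell).\tag{S4}$$

*Step 1: tuples containing two neighbours.* Split the tuple into connected components of the neighbour graph. Choose distinct $j,j'$ in one component with $t_j\le t_{j'}$, and let $R$ contain one index from each other component. Apply Markov's inequality to $e^{\vartheta^T\xi}$ with
$$\vartheta=\frac{t_j(a_j+a_{j'})}{1+\rho}+\sum_{l\in R}t_la_l.$$
Inner products between different components are at most $\eta\to0$ in absolute value. By (S4), the probability in (S3) is at most
$$\exp\Big\{-\frac{t_j^2}{1+\rho}-\sum_{l\in R}\frac{t_l^2}2+o(\ell)\Big\}\le m^{-c'}\pi_j\prod_{l\in R}\pi_l$$
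for some $c'>0$. Given $j$ and $R$, there are $m^{o(1)}$ possible tuples. These tuples therefore contribute $o(1)$ to (S3).

*Step 2: one tuple without neighbours.* Label its indices $1,\ldots,k$, and define
$$\mathcal E=\sqrt\ell\sum_l|d_l|+\ell\sum_{l\ne l'}\big(\eta\wedge|a_l^Ta_{l'}|\big)+\ell^{3/2}\sum_{l\notin\{l',l''\}}|a_l^T(a_{l'}\circ a_{l''})|.$$
Tilt the law of $\xi$ exponentially by $\vartheta=\sum_lt_la_l$. Put $U_l=a_l^T\xi-y_l$ and $f(x)=\prod_le^{-x_l}\mathbf 1\{x_l>0\}$. The probability in (S3) equals
$$\exp\Big\{\Lambda(\vartheta)-\sum_lt_ly_l\Big\}\,\mathbb E_\vartheta f(t\circ U).$$
The terms $\kappa\gamma_lt_l^3/6$ cancel in the exponent. By (S4), it equals $-\sum_lt_l^2/2+O(\mathcal E)+o(1)$.

Under the tilted law, the $\xi_i$ are independent with means $\vartheta_i+O(\vartheta_i^2)$, variances $1+o(1)$ and bounded third absolute moments. Thus $U$ has mean $O(\mathcal E+\ell/\sqrt n)$, covariance $I+o(1)$, and Lyapunov third-moment sum $O(n^{-1/2})$. Its characteristic function therefore satisfies $|\varphi(v)|\le e^{-\|v\|_2^2/4}$ for $\|v\|_2\le c\sqrt n$. Moreover $\varphi(v)\to e^{-\|v\|_2^2/2}$ if $\mathcal E\to0$.

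Let $f_1$ be continuous and integrable, with compactly supported Fourier transform. Then
$$\Big(\prod_lt_l\Big)\mathbb E_\vartheta f_1(t\circ U)=(2\pi)^{-k}\int\widehat f_1(v_1/t_1,\ldots,v_k/t_k)\,\varphi(v)\,dv,$$
and only $\|v\|_2\lesssim\sqrt\ell$ contributes. This expression is bounded, and it tends to $(2\pi)^{-k/2}\int f_1$ if $\mathcal E\to0$.

The same two conclusions hold for $f$, because $f$ lies between two such functions with arbitrarily close integrals. In one dimension, suitable functions $f^-\le f\le f^+$ are given by Graham and Vaaler (1981). In dimension $k$, use
$$\prod_lf^+(x_l)\qquad\text{and}\qquad\prod_lf^+(x_l)-\sum_l(f^+-f^-)(x_l)\prod_{l'\ne l}f^+(x_{l'}).$$
Since $\bar\Phi(t)\sim e^{-t^2/2}/(t\sqrt{2\pi})$, the probability in (S3) equals $Q\prod_l\bar\Phi(t_l)$, where $Q\le Ce^{C\mathcal E}$, and $Q\to1$ along any sequence of tuples with $\mathcal E\to0$.

*Step 3: summation.* Draw the $k$ indices independently from $\pi$. They are distinct and contain no neighbours with probability at least $1-m^{-c+o(1)}$. Note that $\sqrt\ell\|a_{l'}\circ a_{l''}\|_2\lesssim\sqrt{\ell/n}=o(\eta)$. So by (ii) and (iii), each summand of $\mathcal E$ has $\|\cdot\|_\pi$-norm $o(1)$ as a function of the $l$-th index, uniformly in the others. Hölder's inequality gives $\mathbb Ee^{q\mathcal E}\to1$ for every fixed $q$. Hence $\mathcal E\to0$ in probability and $e^{C\mathcal E}$ is uniformly integrable. Averaging $Q$ proves (S3). ◇

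*Proof of Proposition 2.1.* For $L\in\mathcal L_r$, the function $z\mapsto L((z^Tw)^r)$ is nonnegative, even and homogeneous of degree $r$. Its second derivative in direction $v$ is $r(r-1)L(\{(z^Tw)^{r/2-1}v^Tw\}^2)\ge0$, so it is convex. It follows that $N_r$ is a seminorm. Since $B$ is affine in $Z$, all five constraints are convex. We now verify them for $Z^*$.

*(C1) and (C4).* Apply (F1) to $\mathbf X\Theta_j$ with the $\ell_4$ norm and $u=n^{1/4}$. A union bound gives (C1), as $me^{-\sqrt n}\to0$. Bernstein's inequality gives (4). This implies (C4), because $\sqrt{\ell/n}=o(n^{-1/4})$.

*(C2).* Choose $C_1$ so that $\max_k\|X_k\|_2^2\le C_1n$ w.h.p., and put $V=B^*_{\cdot k}\mathbf 1\{\|X_k\|_2^2\le C_1n\}$. For a unit vector $a$, we have $|a^TV|\le\sqrt{C_1}\|\mathbf X\Theta_Ga\|_2+\sqrt n$. Hence $P(|a^TV|>y)\le2e^{-cy^2}$ for $y\ge C_2\sqrt n$. For smaller $y$, (F3) gives a bound of the same form. So (F1) applies to $V$ with $N=\|\cdot\|_{(r)}$, for which $\mathbb EN(g)\le\sqrt r$ and $M=m^{-1/r}$. Take $u^2=3\log p$ and a union bound over $k$ and $r$.

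*(C3).* Write $B^*=n^{-1/2}\sum_iH_i$, where the $H_i=\Theta_G^Tx_ix_i^T-I_G$ have mean zero. By (F1), $\max_i\|\Theta_G^Tx_i\|_2^2\lesssim m+\log n$ w.h.p. On that event,
$$n^{-1}\sum_iH_i^TH_i\preceq Cm\log(n)(I+\widehat\Sigma).$$
It remains to bound the entries of $U=n^{-1}\sum_{i\ne i'}H_i^TH_{i'}$. The sum over $i\ne i'$ is four times the average, over a uniformly random set $\mathcal I$, of the sum over $i\in\mathcal I$, $i'\notin\mathcal I$. Let $B'$ be an independent copy of $B^*$. Jensen's inequality and two applications of (F3) give, for $2\le q\le n$,
$$\|U_{kl}\|_{L_q}\le4\|B_{\cdot k}^{*T}B'_{\cdot l}\|_{L_q}\lesssim\sqrt q\,\big\|\|B^*_{\cdot k}\|_2\big\|_{L_q}\lesssim q\sqrt m.$$
Markov's inequality with $q=3\log p$ and a union bound give $\|U\|_\infty\lesssim\sqrt m\log p$ w.h.p.

*(C5).* The matrix $L(w^{\otimes r/2}(w^{\otimes r/2})^T)$ is positive semidefinite with trace one, so its Frobenius norm is at most one. Hence $L((z^Tw)^r)\le\|z\|_2^r$, and $N_r(Z)\le m^{-1/r}\|Z\|_F\le\|Z\|_F/n$. For a matrix $g$ with independent standard Gaussian columns $g_j$, the same observation gives
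$$\mathbb EN_r(g)^r\le(r-1)!!+\mathbb E\Big\|\frac1m\sum_j\big(g_j^{\otimes r}-\mathbb Eg_j^{\otimes r}\big)\Big\|_F\le r^{r/2}+\sqrt{\frac{(n+2r)^r}m}\le r^{r/2}+3^{r/2}.$$
Now (F1), applied to $\mathbf X\Theta_G\in\mathbb R^{nm}$ with $u=\sqrt n$, gives $N_r(\mathbf X\Theta_G)\lesssim\sqrt r$ w.h.p. for all the required $r$, of which there are at most $\ell$. ◇

*Proof of Theorem 2.1.* Let $\delta=s\log p/\min\{\sqrt{n\ell},n/\ell\}\to0$. Then
$$\frac{s\log p}{\sqrt n}\le\delta\sqrt\ell,\qquad\frac{s\log p}n\le\delta\min\{\ell^{-1},n^{-1/3}\},\qquad\frac{\ell^2}n\le2\delta.\tag{S5}$$
Passing to subsequences, we may assume that $m$ is constant or tends to infinity. By monotonicity in $\alpha$, it suffices to prove (6) for each fixed $\alpha$. Use Lemma S.1 with $\Gamma=\widehat\Sigma$. The bounds in Steps 1 and 2 hold on an $\mathbf X$-measurable event of probability tending to one.

*Step 1: the scores.* Constraint (C2) with $r=2\lfloor\ell\rfloor$ gives $\|B\|_\infty\lesssim\sqrt{\log p}=o(\sqrt n)$. Thus $X_j^TZ_j\sim\sqrt n$ and $X_j^TZ_k=o(\sqrt n)$ for $k\ne j$. Together with $\|X_j\|_2\lesssim\sqrt n$ and (C1), this gives $\|Z_j\|_2\asymp1$ and $\|a_j\pm a_k\|_2\gtrsim1$.

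Suppose $m\to\infty$. If an index has $q$ neighbours, (C4) gives $q\eta^2\lesssim1+qn^{-1/4}$, so $q\lesssim\eta^{-2}$. This proves (i) of Lemma S.3.

For $\|w\|_2\le1$, put $x_j=\eta\wedge|a_j^Tw|$. If $m<n^2$, (C4) gives $\|x\|_{(2)}^2\lesssim m^{-1}+n^{-1/4}$. Otherwise (C5) gives $\|x\|_{(r)}\lesssim\sqrt{r/n}\le n^{-1/4}$ for even $r\le r_0$. In both cases Lemma S.2 with $M=C\eta$ yields $\|x\|_\psi\lesssim\eta/\ell+n^{-1/2}=o(1/\ell)$. This proves (ii) for uniform $\pi$.

*Step 2: the bias.* We show that
$$\|D\|_\psi\lesssim\sqrt{\delta/\ell}.\tag{S6}$$
By (S1) and (S5), $\|B\bar h\|_\infty\lesssim\delta\sqrt\ell$. If $m<n^2$, (C3) gives
$$\|B\bar h\|_{(2)}\lesssim\sqrt{\delta\log n}\,n^{-1/6}+m^{-1/4}\delta\sqrt\ell.$$
If $m\ge n^2$, then $r_0\le\ell$, and (C5) gives, for even $r\le r_0$,
$$\|B\bar h\|_{(r)}\le N_r(Z)\|\mathbf X\bar h\|_2+m^{-1/r}\sqrt n\|\bar h\|_2\lesssim\sqrt{rs\log(p)/n}\le\sqrt{\delta\ell}\,n^{-1/6}.$$
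In both cases Lemma S.2 with $M=C\sqrt{\delta\ell}$ yields $\|B\bar h\|_\psi\lesssim\sqrt{\delta/\ell}+\sqrt{s\log(p)/n}\lesssim\sqrt{\delta/\ell}$.

Next, (C2) and the bound on $\|B\|_\infty$ show that, for every even $r$,
$$\|B_{\cdot k}\|_{(r)}/r\lesssim1+\sqrt{\log p}/\ell\lesssim\log(p)/\ell.$$
By Minkowski's inequality, $\|(\|B_{jJ}\|_2)_j\|_{(r)}^2\le\sum_{k\in J}\|B_{\cdot k}\|_{(r)}^2$. So the last two terms of (S2) have $\psi$-norm at most $Cs\log(p)/(\ell\sqrt n)\le C\delta/\sqrt\ell$. This proves (S6).

*Step 3: variance and skewness.* Put $\xi=\epsilon/\sigma$ and $\kappa=\mathbb E\xi_1^3$. By (S1) and $\|\mathbf X^T\epsilon/n\|_\infty\le\lambda$ w.h.p.,
$$\widehat\sigma^2-\sigma^2=O_P\big(n^{-1/2}+s\log(p)/n\big)=o_P(1/\ell).\tag{S7}$$
Since $|\widehat\epsilon_i^{\,3}-\epsilon_i^3|\lesssim\epsilon_i^2|x_i^Th|+|x_i^Th|^3$ and $\|\mathbf Xh\|_2^2=O_P(s\log p)$,
$$\widehat\kappa-\kappa=O_P\big(\sqrt{s\log(p)/n}+(s\log p)^{3/2}/n\big).$$
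By (S5), this is both $o_P(1)$ and $o_P(\sqrt n/\ell^{3/2})$. As $|\gamma_j|\lesssim n^{-1/2}$, (3) gives, uniformly in $j$,
$$\frac{\widehat\sigma}\sigma T_j=a_j^T\xi-\frac{\kappa\gamma_j\ell}3-\frac{(Bh)_j}{\sigma\|Z_j\|_2}+o_P(\ell^{-1/2}).\tag{S8}$$
If $\kappa=0$ or $\ell^3=o(n)$, then (S8) remains true when the last term of (5) is omitted.

*Step 4: calibration.* If $m$ is constant, then $T_j=a_j^T\xi+o_P(1)$. The claim follows from Lyapunov's theorem conditionally on $\mathbf X$, since the Gaussian maxima have densities bounded by $m$.

Let $m\to\infty$. For $\mu>0$, define $t_\mu$ by $m\bar\Phi(t_\mu)=\mu$. Then $t_\mu^2=2\ell+O(\log\ell)$, so $\ell/3$ may be replaced by $t_\mu^2/6$ in (S8). Take $t_j\equiv t_\mu$ and $d_j=\delta^{-1/4}D_j+\omega_n\ell^{-1/2}$, where $\omega_n\to0$ sufficiently slowly. By Lemma S.1, (S7) and (S8), outside an event of vanishing probability,
$$\{V_j\le t_\mu-d_j\ \forall j\}\subseteq\{\max_jT_j\le t_\mu\}\subseteq\{V_j\le t_\mu+d_j\ \forall j\}.$$
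The vector $d$ depends only on $\mathbf X$, and it satisfies (iii) by (S6). Applying Lemma S.3 conditionally on $\mathbf X$ gives
$$P(\max_jT_j\le t_\mu)\to e^{-\mu}.\tag{S9}$$
The same lemma, with $\xi=e$ and $d=0$, gives $P(\max_ja_j^Te\le t_\mu\mid\mathbf X)\to e^{-\mu}$ in probability. Hence $t_{\mu''}\le c_G(\alpha)\le t_{\mu'}$ w.h.p. whenever $\mu'<-\log(1-\alpha)<\mu''$. Together with (S9), this proves the one-sided claim. The two-sided claim follows in the same way, with limit $e^{-2\mu}$. ◇

*Proof of Theorem 2.2.* As $s_\Theta\ge1$, (7) implies $\ell^3=o(n)$ and $\ell s\log p=o(n)$. In particular (S7) holds. Theorem 2.4 of van de Geer et al. (2014), in the uniform form stated as Theorem 2.1 of Zhang and Cheng (2017), gives
$$\max_j\|\widehat\Theta_j-\Theta_j\|_1=O_P(s_\Theta\lambda),\qquad\max_j\|\widehat\Theta_j-\Theta_j\|_2=O_P(\sqrt{s_\Theta}\lambda).$$
Both $\|\mathbf X^T\widehat\epsilon\|_\infty$ and $\|\mathbf X^Te\|_\infty$ are $O_P(n\lambda)$. So replacing $Z_j$ by $Z_j^*$ changes $Z_j^T\widehat\epsilon$ and $Z_j^Te$ by $O_P(s_\Theta\log(p)/\sqrt n)=o_P(\ell^{-1/2})$, uniformly in $j$. By (F2), $\max_j\|Z_j-Z_j^*\|_2=O_P(\sqrt{s_\Theta}\lambda)=o_P(1/\ell)$. By (4), both $\|Z_j\|_2$ and $\|Z_j^*\|_2$ therefore equal $\sqrt{\theta_{jj}}\,(1+o_P(1/\ell))$, uniformly in $j$.

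Apply Lemma S.1 with $\Gamma=\Sigma$ and $B=B^*$. Now $\bar h$ and $J$ are nonrandom, so (F3) gives $\|D_j\|_{L_q}\lesssim q(\sqrt s\lambda+s/\sqrt n)$ for all $q\ge2$. By Markov's and Jensen's inequalities, every nonrandom $\pi$ satisfies
$$\|D\|_\pi=O_P(\sqrt s\lambda+s/\sqrt n)=o_P(\ell^{-1/2}).$$
For constant $m$, the central limit theorem finishes the proof.

Let $m\to\infty$ and $a_j=Z_j^*/\|Z_j^*\|_2$. Take $t_j=y_\mu$ in the studentized case and $t_j=y_\mu/(\sigma\sqrt{\theta_{jj}})$ otherwise, where $y_\mu$ solves $\sum_j\bar\Phi(t_j)=\mu$. These thresholds are nonrandom and of order $\sqrt\ell$. Condition (i) of Lemma S.3 holds w.h.p. by Proposition 2.1 and Step 1 above.

For $w=\sqrt\ell\,a_k\circ a_l$, condition (ii) holds because $\|w\|_2\lesssim\sqrt{\ell/n}=o(1/\ell)$. For $w=a_k$, (4) gives $|a_j^Ta_k|\lesssim|\theta_{jk}|+o_P(1/\ell)$ uniformly. Since $\sum_j\theta_{jk}^2\le K^2$, at most $K^2\ell^4$ indices have $|\theta_{jk}|>\ell^{-2}$. Their total $\pi$-mass is at most $m^{-c}$, so they contribute $O(\eta/\ell)$ to the norm in (ii). The other indices contribute $o_P(1/\ell)$.

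Finally, $\kappa\gamma_jt_j^2=o(\ell^{-1/2})$. As in Step 4, the distribution function of the statistic at $y_\mu$ tends to $e^{-\mu}$, and so does that of its bootstrap version, in probability. In the two-sided case both limits are $e^{-2\mu}$. The conclusion follows as before. ◇

*Proof of Theorem 2.3.* Assume $1\in G$. Under $P_0$, let the response and all covariates be independent standard normal. Fix $0<c_0<(1-2b)/4$. For $S\subseteq\{2,\ldots,p\}$ with $|S|=s-1$, put $v_S=\sqrt{c_0\log(p)/n}\,\mathbf 1_S$ and $q=\|v_S\|_2^2\le1/4$. Under $P_S$, let $(Y_i,x_i)$ be centered Gaussian with identity covariance, except that
$$\operatorname{cov}(x_{i,-1},Y_i)=\operatorname{cov}(x_{i,-1},x_{i1})=v_S.$$
Gaussian conditioning gives
$$\beta_1^0=-\frac q{1-q},\qquad\beta^0_{-1}=(1-\beta_1^0)v_S,\qquad\sigma^2=1-\frac q{1-q}.$$
In particular $P_S\in\mathcal P(s)$.

Write the joint covariance as $I+M_S$, and let $L_S=dP_S/dP_0$. Then
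$$\mathbb E_0L_SL_{S'}=\det(I-M_SM_{S'})^{-n/2}=(1-2v_S^Tv_{S'})^{-n}\le p^{4c_0|S\cap S'|}.$$
Average over independent uniform $S,S'$, and bound the hypergeometric moment generating function by the binomial one. The average is at most $\exp(s^2p^{4c_0-1})\to1$. Thus the uniform mixture of the $P_S$ is at total variation distance $o(1)$ from $P_0$.

Under $P_0$, the interval $C_1$ must therefore contain both $0$ and $-q/(1-q)$ with probability at least $1-2\alpha-o(1)$. Since $q\asymp s\log(p)/n$, this proves (a). The two values of $\sigma$ differ by order $q$, and every test between $P_0$ and the mixture has total error $1-o(1)$. This proves (b). ◇

*Proof of Proposition 2.2.* In every case $m\to\infty$, and $c_G(\alpha)\le\bar\Phi^{-1}(\alpha/m)$. The maximum of at least $m/2$ independent standard normals is at least $\bar\Phi^{-1}(\alpha/m)-O_P(\ell^{-1/2})$.

For (b), let the design entries and errors be i.i.d., bounded by $2$, with mean zero, variance one and a fixed positive third moment. By Hoeffding's inequality and the consistency of $\widehat\kappa$, $\min_j\widehat\kappa\gamma_j\gtrsim n^{-1/2}$ w.h.p. Omitting the adjustment raises every $T_j$ by at least $c\ell/\sqrt n\gg\ell^{-1/2}$. The claim follows from (S9).

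For (a) and (c), let $\epsilon,W_1,\ldots,W_p$ be independent $N(0,I_n)$ vectors, and let $\beta^0=\mathbf 1_S$ with $|S|=s$. In both cases $s\lambda\to0$. The designs are as follows.

* In (a), $X_k=\sqrt2\,W_k\circ\mathbf 1_H$, where $H$ is an independent, uniformly random subset of $\{1,\ldots,n\}$. Thus $\Sigma=I$.
* In (c), $S\cap G=\emptyset$ and $X_k=W_k+\nu\mathbf 1\{k\in G\}\sum_{l\in S}W_l$, with $\nu=\sqrt{\log(p)/n}$. Here $s_\Theta\le2s$, and $\Sigma-I\to0$ in operator norm since $\nu\sqrt{ms}\to0$.

Let $r$ be the residual of the Lasso restricted to $S$. As $\widehat\Sigma_{SS}=I+o_P(1)$ in operator norm, its coefficients are positive w.h.p., and then $X_l^Tr=n\lambda$ for $l\in S$. The vectors $W_k$, $k\notin S$, are independent of $(r,H)$. Hence $\max_{k\notin S}|X_k^Tr|<n\lambda$ w.h.p. On this event the restricted Lasso is $\widehat\beta$, and $r=\widehat\epsilon$.

In case (c), $\max_{k\ne j}|\widehat\Sigma_{jk}|<\lambda$ for all $j$ w.h.p. The nodewise coefficients then vanish, and $Z_j$ is proportional to $X_j$. The studentized statistics are
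$$\widehat\Sigma_{jj}^{-1/2}\big(\zeta_j+\nu s\lambda\sqrt n/\widehat\sigma\big),\qquad\zeta_j=W_j^Tr/\|r\|_2,$$
and the $\zeta_j$ are independent standard normal. Here $\widehat\Sigma_{jj}=1+o_P(1/\ell)$ uniformly over $G$, and $\nu s\lambda\sqrt n\asymp s\log(p)/\sqrt n\gg\ell^{-1/2}$. This proves (c).

In case (a), the assumptions force $\ell^3/n\to\infty$, so $m\ge2s$. Let $\Pi$ be the projection onto the columns in $S$. Then
$$\|r\|_2^2-\|\epsilon\|_2^2=\|\Pi r\|_2^2-\|\Pi\epsilon\|_2^2=(1+o_P(1))ns\lambda^2.$$
Since $r=\epsilon$ outside $H$, and $n^{-1/2}=o(s\lambda^2)$, it follows that
$$\frac{\|r_H\|_2^2}{|H|\widehat\sigma^2}=1+(1+o_P(1))s\lambda^2.$$
Let $j$ maximize the independent standard normals $\zeta_k=W_{k,H}^Tr_H/\|r_H\|_2$ over $k\in G\setminus S$. The component of $W_{j,H}$ orthogonal to $r_H$ is still standard Gaussian, and $\zeta_j=O_P(\sqrt\ell)$. Hence $\|W_{j,H}\|_2^2=|H|+O_P(\sqrt n)$ and $\sum_{i\in H}W_{ji}^3=O_P(\sqrt{n\ell})$, so $\gamma_j=O_P(\sqrt\ell/n)$. Also $\widehat\kappa=O_P(1)$, because
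$$\|\mathbf Xh\|_3^3\le\|\mathbf Xh\|_2^2\,\|\mathbf X_S\|_\infty\|h\|_1=o_P\big(s\log(p)\sqrt{\log n}\big)=o_P(n).$$
Therefore
$$T_j=\zeta_j\{1+(\tfrac12+o_P(1))s\lambda^2\}+o_P(\ell^{-1/2}).$$
Since $\ell s\lambda^2\to\infty$, this exceeds $c_G(\alpha)$ w.h.p. ◇
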